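\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\title[Projective groups without finite quotients]{A simpler construction of
  projective surfaces whose fundamental groups have no finite quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\CAT}{CAT}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\et}{\mathrm{\acute et}}
\begin{document}

\begin{abstract}
Hu and Wu proved that the fundamental group of a smooth projective surface
can be infinite and have no nontrivial finite quotient. Their surfaces are
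hyperbolic and have Stein universal covers, and the finite subgroups can be
those of any given nontrivial abelian group of odd order. We give a simpler
proof of the full theorem. The surfaces come from linear sections of an
explicit join, and nonpositive curvature comes from an elementary bound on
the winding of a geodesic.
\end{abstract}

\maketitle

\section{Introduction}
The \'etale fundamental group of a smooth complex projective variety records only the finite quotients of the topological one. Whether it can lose the whole group was asked by Koll\'ar and by Poonen, and in the K\"ahler setting by Hughes, Llosa Isenrich, Py, Stover and Vidussi; see \cite[\S~1]{HW}. Hu and Wu \cite{HW} recently showed that it can. We simplify their proof and keep all the conclusions of their theorem.

The first projective groups that are not residually finite were found by Toledo \cite{Toledo}, who applied a theorem of Deligne and Raghunathan along a totally geodesic divisor. Eyssidieux turned these examples into orbifolds \cite[Prop.~1.10]{Eys}. The decisive idea of Hu and Wu is to divide by a reflection and then give the mirrors an odd weight. We use their groups. From their proof we also take the use of Margulis's theorem, of a \(\CAT(0)\) development and its squared distance function, and of products.

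The main change is in the construction of the surface. We join the reflection quotient \(Y\) to a fixed hyperbolic surface \(\Sigma\subset\PP^3\) and take a linear section. The two linear projections make it finite over both \(Y\) and \(\Sigma\). Finiteness over \(\Sigma\) gives hyperbolicity and ampleness of the canonical bundle. Finiteness over \(Y\) lets us prove the Stein property with no estimates at the mirrors. This replaces the stacks and their moduli spaces, the incidence count, the Levi form calculation and the curvature argument for entire curves in \cite{HW}. Two other steps become elementary. A winding estimate replaces Allcock's theorems on branched covers and tangent cones \cite{All00,All13}, and one orbit map replaces the analysis of normal circle bundles.

\textbf{Disclosure of AI assistance.}
This paper was written by the AI system Claude and has not been refereed.

\section{Main results}
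We write \(C_d\) for \(\ZZ/d\ZZ\). A \emph{meridian} of a smooth complex hypersurface is a based loop that runs to the boundary of a small transverse disc, circles it once positively, and returns the same way. The meridians of a connected hypersurface form one conjugacy class.

\begin{theorem}[Hu--Wu]\label{thm:main}
For each nontrivial finite abelian group \(A\) of odd order, some smooth connected complex projective surface \(X\) has the following properties.
\begin{enumerate}
\item The group \(K=\pi_1(X)\) is infinite, and \(\pi_1^{\et}(X)=\widehat K=1\).
\item A finite group embeds in \(K\) if and only if it embeds in \(A\).
\item The canonical bundle of \(X\) is ample, and \(X\) is Kobayashi hyperbolic.
\item The universal cover of \(X\) is Stein.
\item If \(C^\nu\) is the normalization of an irreducible curve in \(X\), then \(\pi_1(C^\nu)\) has infinite image in \(K\).
\end{enumerate}
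\end{theorem}

\begin{corollary}[Hu--Wu]\label{cor:applications}
The group \(K\) constructed below has no nontrivial finite-dimensional representation over any field. It is not good in the sense of Serre: \(H^2(K,\mathbb F_p)\ne0\) for all primes \(p\).
\end{corollary}

\section{The reflection quotient and its meridians}
We start from the lattice used in \cite{Toledo,HW}. Over \(k=\QQ(\sqrt2)\subset\RR\), consider
\[
 q=\sqrt2\,(x_1^2+x_2^2)-x_3^2-x_4^2-x_5^2-x_6^2 .
\]
Let \(S\) be the Hermitian symmetric space of \(\SO(q,\RR)^\circ\). It has complex dimension four, and its points are the positive planes in \(\RR^6\), oriented continuously. Let \(\Gamma\subset\SO(q,\RR)^\circ\) consist of the matrices over \(\ZZ[\sqrt2]\) that are congruent to the identity modulo \(3\). This group is torsion-free by Minkowski's lemma. It is a cocompact lattice because the Galois conjugate of \(q\) is definite \cite{BHC}. It is normalized by \(r=\operatorname{diag}(1,1,1,1,1,-1)\), which acts on \(S\) as a holomorphic isometry.

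Call \(s\in\Gamma r\) a \emph{reflection} if it has a fixed point in \(S\), and call its fixed set a \emph{mirror}. Then \(s^2\in\Gamma\) has a fixed point, so \(s^2=1\). The multiplicity \(m\) of the eigenvalue \(-1\) is odd, and comparing the traces of \(s\) and \(r\) gives \(6-2m\equiv4\pmod 3\). So \(m=1\), and \(s\) is the orthogonal reflection in a vector \(v\in k^6\). Its mirror consists of the positive planes in \(v^\perp\). Hence \(v^\perp\) has signature \((2,3)\), and the mirror is a connected totally geodesic complex hypersurface. The product of two distinct reflections is a nontrivial element of \(\Gamma\), so it moves every point by at least the length of a shortest closed geodesic of \(\Gamma\backslash S\). Distances between distinct mirrors therefore have a positive lower bound.

Let \(G\) be the group generated by all reflections. There is more than one reflection, since otherwise the distance to the mirror of \(r\) would be an unbounded continuous function on \(\Gamma\backslash S\). Thus \(G\cap\Gamma\) is a nontrivial, hence infinite, normal subgroup of \(\Gamma\). By Margulis's theorem \cite{Margulis}, an infinite normal subgroup of a lattice in a connected simple Lie group with finite center and real rank at least two has finite index. So \(G\) has finite index in \(\mathrm O(q,\ZZ[\sqrt2])\), and \(M=(G\cap\Gamma)\backslash S\) is a compact manifold. It is projective by Kodaira's theorem.

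The quotient \(Y=G\backslash S\) of \(M\) by an involution is projective too. Near a point of a mirror choose holomorphic coordinates \((a,u)\in\CC^3\times\CC\) in which the reflection is \((a,u)\mapsto(a,-u)\). Then \(a\) and \(\tau=u^2\) are coordinates on \(Y\). So \(Y\) is smooth, and the mirrors map onto a smooth divisor \(D\), which may be disconnected. Put
\[
 U=Y\setminus D,\qquad \Pi=\pi_1(U),\qquad
 N_e=\langle\,\mu^e:\mu\text{ a meridian of }D\,\rangle\trianglelefteq\Pi .
\]

For a space \(P\) over \(Y\), write \(P^*\) for the part over \(U\). Filling in a smooth hypersurface kills exactly the subgroup generated by its meridians. This gives the following fact, which we use three times.
\begin{itemize}
\item[\((\star)\)] Let \(P\to Y\) be a surjective holomorphic map from a connected manifold, under which \(D\) pulls back to \(e\) times a smooth hypersurface. Then \(\pi_1(P^*)\to\pi_1(P)\) is onto, and the image of its kernel in \(\Pi\) has normal closure \(N_e\).
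\end{itemize}

We also need Raghunathan's cocompact version \cite[Main Theorem]{Rag} of a theorem of Deligne \cite{Deligne}; see also \cite{PR}.

\begin{theorem}[Raghunathan]\label{thm:rag}
Let \(q'\) be a quadratic form in five variables over \(k\), of signature \((2,3)\) and with definite Galois conjugate. Let \(\Lambda\) be an arithmetic subgroup of \(J=\Spin(q',\RR)\). Then every finite-index subgroup of \(\pi_1(\Lambda\backslash J)\), the inverse image of \(\Lambda\) in the universal cover of \(J\), contains \(8\pi_1(J)\).
\end{theorem}

\begin{lemma}\label{lem:finite}
For odd \(d\), the group \(K_d=\Pi/N_d\) has no nontrivial finite quotient.
\end{lemma}
\begin{proof}
The covering \(S^*\to U\) gives a surjection \(\Pi\to G\), whose kernel is \(N_2\) by \((\star)\). Each reflection is the image of a meridian, and the reflections generate \(G\). So the meridians generate \(\Pi\). It now suffices to show that \(\mu^{32}\) dies in every finite quotient of \(\Pi\), for every meridian \(\mu\).

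Choose a mirror over the component of \(D\) that \(\mu\) encircles, with vector \(v\). The connected group \(J=\Spin(q|_{v^\perp},\RR)\) acts on \(S\) and preserves this mirror. Its homomorphism to \(\SO(q,\RR)\) is defined over \(k\), so some arithmetic subgroup \(\Lambda\subset J\) maps into \(G\). Take a point \(p\) of the mirror and a short normal vector \(\nu\ne0\) at \(p\), and put \(x=\exp_p\nu\). The orbit \(Jx\) stays at distance \(|\nu|\) from this mirror, and hence avoids all mirrors. The orbit map thus induces a map
\[
 \Lambda\backslash J\longrightarrow U .
\]
The circle of rotations of the plane \(p\), extended by the identity on \(p^\perp\), acts on \(T_pS=\operatorname{Hom}(p,p^\perp)\) as the complex scalars of modulus one. It carries \(x\) once around the mirror, hence twice around \(D\). Traversed twice, this circle lifts to a loop in \(J\), whose image in \(U\) is freely homotopic to \(\mu^{\pm4}\). Theorem~\ref{thm:rag} finishes the proof.
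\end{proof}

\section{The weighted orbifold and its development}
From now on \(d\ge3\) is odd, and \(Y\) carries the quotient metric from \(S\). Write \(|xy|\) for distance in \(S\). Let \(s\) be a reflection and let \(O\) be a closed ball centered on its mirror. Take \(O\) so small that it lies in a chart \((a,u)\) as above and \(O/\langle s\rangle\) embeds isometrically in \(Y\). Both \(O\) and \(H=O\cap\{u=0\}\) are convex.

\begin{lemma}\label{lem:winding}
If \(O\) is small enough, then \(\arg u\) changes by less than \(3\pi/2\) along every geodesic segment in \(O\setminus H\).
\end{lemma}
\begin{proof}
Parametrize the segment \(\gamma\) by \([0,1]\), so that \(|\gamma'|\le\operatorname{diam}O\). The geodesic equation expresses \(u''\) as a quadratic form in \(\gamma'\) with smooth coefficients. It vanishes when \(u=u'=0\), because the mirror is totally geodesic. Hence \(|u''|\le c\,(|\gamma'|^2|u|+|\gamma'||u'|)\) for a constant \(c\), and for small \(O\) we get
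\[
 |u''|\le\tfrac14\bigl(|u|+|u'|\bigr).
\]
Let \(m=\max|u'|\). If \(|u|>m\) somewhere, then \(u\) stays in a disc that misses \(0\), and we are done. Otherwise \(m>0\) and \(|u''|\le m/2\). Then \(u'\) stays within \(m/2\) of a number of modulus \(m\), and so in a sector of angle \(\pi/3\). After multiplying \(u\) by a constant, both \(\operatorname{Re}u\) and \(\operatorname{Im}u\) are strictly increasing. So \(\arg u\) is a multiple of \(\pi/2\) at most twice, which gives the bound.
\end{proof}

Fix such a ball. The chart of weight \(d\) is
\[
 W=\{(a,w): w^d=u^2\text{ for some }(a,u)\in O\},
\]
mapped to \(Y\) by \(\tau=w^d\). A point \(x\in W\) determines a pair \(\bar x,s\bar x\in O\), and we identify \(\{w=0\}\) with \(H\). Away from \(H\), both \(W\) and \(O\) are covering spaces of \(O/\langle s\rangle\). So a path in \(W\setminus H\) has a \emph{trace} in \(O\setminus H\), unique up to \(s\), and every path in \(O\setminus H\) is a trace. Measure a path in \(W\) by the length of its image in \(Y\), and let \(\rho\) be the resulting length metric.

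\begin{proposition}\label{prop:metric}
The metric \(\rho\) induces the usual topology on \(W\) and is \(\CAT(0)\).
\end{proposition}
\begin{proof}
We first compute \(\rho\). For \(h\in H\), the segment \([h,\bar x]\) lies in \(H\) or meets it only at \(h\). In both cases it gives a path of the same length from \(h\) to \(x\), so
\begin{equation}\label{eq:radial}
 \rho(h,x)=|h\bar x|\qquad(h\in H,\ x\in W).
\end{equation}
Off \(H\), the spaces \(W\) and \(O\) are locally isometric. Thus \(\rho\) induces the usual topology, and \(W\) is a compact geodesic space. A geodesic of \(W\) that meets \(H\) twice lies in \(H\). Indeed, by \eqref{eq:radial}, those two points and any third point on it correspond to collinear points of \(O\).

Call a path in \(W\setminus H\) a \emph{chord} if its trace is a geodesic segment. \emph{Two points are joined by at most one chord.} For along two such chords the changes in \(\arg w\) differ by a multiple of \(2\pi\), so the changes in \(\arg u=\frac d2\arg w\) differ by a multiple of \(d\pi\ge3\pi\). By Lemma~\ref{lem:winding} they are equal. The two traces starting at the same point then end at the same point, so they coincide, and so do the chords.

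A geodesic from \(x\) to \(y\) that misses \(H\) is a chord. By \eqref{eq:radial}, one that meets \(H\) has length
\[
 \delta(x,y)=\min_{h\in H}\bigl(|\bar xh|+|h\bar y|\bigr).
\]
A chord from \(x\) to \(y\) has length at most \(\delta(x,y)\), by the triangle inequality in \(O\). Hence \(\rho(x,y)\) is the length of the chord if there is one, and is \(\delta(x,y)\) otherwise.

Next, call a geodesic of \(W\) \emph{unbroken} if it lies in \(H\) or its interior misses \(H\). Let \(\gamma\) be an unbroken geodesic of unit speed, let \(x\in W\), and put \(\ell(t)=\rho(x,\gamma(t))\). We claim that \(\ell(t)^2-t^2\) is convex. If \(x\) or \(\gamma\) lies in \(H\), this follows from \eqref{eq:radial}, because \(O\) is \(\CAT(0)\). Otherwise let \(\bar\gamma\) be a trace of the interior of \(\gamma\). At each time, \(\ell\) equals one of the continuous functions
\[
 \ell_+(t)=|\bar x\,\bar\gamma(t)|,\qquad
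 \ell_-(t)=|(s\bar x)\,\bar\gamma(t)|,\qquad
 \ell_0(t)=\delta(x,\gamma(t)),
\]
and \(\ell_\pm\le\ell_0\). All three have the claimed convexity. For \(\ell_0\) this holds because \(\delta\) is the distance between opposite sheets in two copies of \(O\) glued along \(H\), and that space is \(\CAT(0)\) by Reshetnyak's gluing theorem \cite[II.11.1]{BH}. A continuous function is convex if at every point it is touched locally from below by a convex function. So it is enough to show that at each interior time \(t_0\) one of the three functions touches \(\ell\) locally from below.

If there is a chord from \(x\) to \(\gamma(t_0)\), it persists for nearby \(t\), so \(\ell=\ell_+\) or \(\ell=\ell_-\) near \(t_0\). Otherwise \(\ell(t_0)=\ell_0(t_0)\); let \(h\) realize this minimum. If both \(\ell_\pm(t_0)\) were equal to \(\ell_0(t_0)\), the segments from \(\bar\gamma(t_0)\) to \(\bar x\) and to \(s\bar x\) would have equal length and would both pass through \(h\). That would force \(\bar x=s\bar x\), whereas \(x\notin H\). So we may assume \(\ell_-(t_0)<\ell(t_0)\), and then \(\ell(t)\in\{\ell_+(t),\ell_0(t)\}\) near \(t_0\). If \(\ell_+(t_0)=\ell(t_0)\), then \(\ell_+\) touches \(\ell\) from below. If not, then \(\ell=\ell_0\) near \(t_0\). The claim follows.

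Consider a triangle with unbroken sides. Applying the claim with \(x\) a vertex, and then with \(x\) a point of a side, gives the \(\CAT(0)\) inequality. In particular its angles are at most the comparison angles. In a general triangle, a broken side has an interior point in \(H\); join that point to the opposite vertex. Geodesics with an endpoint in \(H\) are unbroken, so both new triangles have fewer broken sides. By induction and Alexandrov's gluing lemma \cite[II.4.10]{BH}, the angle comparison holds for all triangles. Thus \(W\) is \(\CAT(0)\) \cite[II.1.7]{BH}.
\end{proof}

The interiors of the charts \(W\), together with \(U\), make \(Y\) a compact complex orbifold with isotropy \(C_d\) along \(D\). Changes of charts preserve lengths, so they are local isometries. We now apply the developability theorem of Gromov and Haefliger \cite[III.G.2.15]{BH}. For a compact connected orbifold whose charts carry compatible locally \(\CAT(0)\) length metrics, it says that the orbifold is the quotient of a complete \(\CAT(0)\) space \(B\) by a discrete group acting properly by isometries. Here \(B\) is a complex manifold modeled on our charts, and its closed balls are compact by the Hopf--Rinow theorem.

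The map \(B^*\to U\) is a regular covering and a local isometry. Since \(B\) is simply connected, \((\star)\) gives \(\pi_1(B^*)=N_d\). The group acting on \(B\) is therefore \(K_d\). Its point stabilizers are trivial over \(U\) and cyclic of order \(d\) over \(D\). A finite group of isometries of \(B\) has a fixed point \cite[II.2.8]{BH}, so a finite group embeds in \(K_d\) if and only if it embeds in \(C_d\). In particular \(K_d\ne1\), and Lemma~\ref{lem:finite} shows that \(K_d\) is infinite.

\section{The join and proof of the main theorem}
The variety \(E\) below is the usual Seifert bundle over a weighted divisor \cite{Kollar}, \cite[\S~1.1]{Eys}. The quotient \(Z\) is an algebraic form of the join used in Sasakian geometry \cite{BGO}. Taking a linear section that avoids a small bad locus is the method of Godeaux and Serre, which also underlies the realization in \cite{HW}.

\begin{lemma}\label{lem:join}
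There is a smooth connected Kobayashi hyperbolic projective surface \(X_d\) with ample canonical bundle and \(\pi_1(X_d)=K_d\). It has a finite morphism \(\pi\colon X_d\to Y\) whose image is not contained in \(D\). This morphism lifts to a \(K_d\)-equivariant holomorphic map \(\beta\colon\widetilde X_d\to B\) from the universal cover.
\end{lemma}
\begin{proof}
Fix a smooth hyperbolic surface \(\Sigma\subset\PP^3\) of degree at least five; Brody and Green give explicit ones \cite{BG}. Its punctured cone \(\widehat\Sigma\subset\CC^4\setminus0\) is simply connected, since it retracts onto the link of an isolated hypersurface singularity in \(\CC^4\) \cite[Th.~5.2]{Milnor}.

Choose a line bundle \(L\) on \(Y\) such that \(L^d(D)\) is very ample, and use \(L^d(D)\) to embed \(Y\) in \(\PP^n\). The punctured cone \(\widehat Y\subset\CC^{n+1}\setminus0\) is the set of nonzero vectors of \(L^{-d}(-D)\). Let \(\sigma\) be a section of \(\mathcal O(D)\) defining \(D\), and put
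\[
 E=\{(\xi,w)\in\widehat Y\times_YL^{-1}: w^d=\sigma\xi\},
 \qquad Z=(E\times\widehat\Sigma)/\CC^\times,
\]
where \(\lambda(\xi,w,x)=(\lambda^d\xi,\lambda w,\lambda x)\). Near \(D\) the equation of \(E\) reads \(\tau=w^d/\xi\). So \(E\) is a smooth fivefold, finite over \(\widehat Y\), on which \(D\) pulls back to \(d\) times the smooth divisor \(\{w=0\}\). The open set \(x_i\ne0\) of \(Z\) is
\begin{equation}\label{eq:chart}
 E\times\{x\in\widehat\Sigma:x_i=1\}.
\end{equation}
Thus \(Z\) is a smooth variety of dimension seven, with morphisms to \(Y\) and \(\Sigma\). Over \(U\) we can locally normalize \(w=1\), which determines \(\xi\). So \(Z^*\to U\) is a fiber bundle with fiber \(\widehat\Sigma\). It follows that \(Z\) is connected and \(\pi_1(Z^*)=\Pi\), and \((\star)\) gives \(\pi_1(Z)=K_d\).

Consider the morphism
\[
 j\colon Z\longrightarrow\PP^{n+4},\qquad
 j(\xi,w,x)=[\,\xi:x_0^d:x_1^d:x_2^d:x_3^d\,].
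\]
Let \(\Omega\subset\PP^{n+4}\) be the open set where neither the first \(n+1\) coordinates nor the last four all vanish. On each set \eqref{eq:chart}, \(j\) is a product of finite maps to \(\CC^{n+1}\setminus0\) and \(\CC^3\). So \(j\colon Z\to\Omega\) is finite. Its image lies in the closed cone \(T=\{[\xi:z]:\xi\in\widehat Y\cup\{0\}\}\), and \(T\setminus\Omega=Y\sqcup\PP^3\) has dimension four. A general linear subspace \(Q\) of codimension five therefore satisfies \(Q\cap T\subset\Omega\). Set
\[
 X_d=j^{-1}(Q).
\]
It is finite over \(Q\cap T\), hence projective. By Bertini's theorem it is a smooth surface that meets the inverse image of \(D\) in dimension at most one. We apply the Lefschetz theorem of Goresky and MacPherson \cite[Part~II, \S~1.2]{GM}. For a morphism \(j\) with finite fibers from a smooth connected variety \(Z\) to projective space, and a general linear subspace \(Q\), it says that \(\pi_i(j^{-1}Q)\to\pi_i(Z)\) is bijective for \(i<\dim Z-\operatorname{codim}Q\). So \(X_d\) is connected and \(\pi_1(X_d)=K_d\).

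The projective variety \(Q\cap T\) misses the centers of the linear projections onto the two blocks of coordinates, so both projections are finite on it. Their compositions with \(j\) factor through \(Y\) and \(\Sigma\), respectively. Hence \(\pi\colon X_d\to Y\) and \(X_d\to\Sigma\) are finite. The second map shows that \(X_d\) has no nonconstant entire curve, so it is hyperbolic by Brody's theorem \cite{Brody}. It also shows that \(X_d\) is of general type. A surface of general type without rational curves has ample canonical bundle \cite[Ch.~VII]{BHPV}.

Finally let \(\widetilde Z\) be the universal cover of \(Z\). The group \(\pi_1(\widetilde Z^*)\) maps onto \(N_d=\pi_1(B^*)\), so \(\widetilde Z^*\to U\) lifts to an equivariant holomorphic map \(\beta\colon\widetilde Z^*\to B^*\). If \(V\) is a small ball about a point of \(\widetilde Z\) over \(D\), then \(V^*\) is connected, so \(\beta(V^*)\) lies in a single chart of \(B\). There \(\beta\) has bounded coordinates, so it extends holomorphically to \(V\). Now restrict \(\beta\) to the inverse image of \(X_d\) in \(\widetilde Z\), which is \(\widetilde X_d\).
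\end{proof}

\subsection*{The cyclic case}
We have proved (1)--(3) of Theorem~\ref{thm:main} for \(X_d\) and \(A=C_d\). For (4), let \(f\) be the squared distance from a point of \(B\). The group \(K_d\) acts cocompactly on \(\widetilde X_d\) and properly on \(B\). So \(\beta\) is proper, and \(f\circ\beta\) is a continuous exhaustion of \(\widetilde X_d\).

Let \(\omega\) be the Fubini--Study form of \(Y\subset\PP^n\). Cover \(Y\) by finitely many open sets \(V_i\) such that \(\omega=dd^c\phi_i\) near the closure of \(V_i\). We use the same symbol for a function and its pullbacks. Since \(M\) is compact, the Riemannian Hessian of \(\phi_i\) on \(M\) is bounded over \(V_i\). The same bound holds on \(B^*\), since \(M^*\) and \(B^*\) both cover the K\"ahler manifold \(U\). As \(B\) is \(\CAT(0)\), the function \(f(\gamma(t))-t^2\) is convex for every unit-speed geodesic \(\gamma\). Hence for some \(\epsilon>0\), each \(f-\epsilon\phi_i\) is geodesically convex on the part of \(B^*\) over \(V_i\). A continuous geodesically convex function on a K\"ahler manifold is plurisubharmonic \cite{GW}. So \(f\circ\beta-\epsilon\phi_i\) is plurisubharmonic over \(V_i\) outside a nowhere dense analytic subset. Being continuous, it is plurisubharmonic over all of \(V_i\).

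Since \(\pi\) is finite, \(\pi^*\mathcal O(1)\) is ample. So \(\pi^*\omega+dd^c\psi>0\) for some smooth function \(\psi\) on \(X_d\). The function
\[
 f\circ\beta+\epsilon\psi=(f\circ\beta-\epsilon\phi_i)+\epsilon(\phi_i+\psi)
\]
is then a continuous strictly plurisubharmonic exhaustion of \(\widetilde X_d\). A complex manifold with such a function is Stein \cite{Nar}.

\subsection*{Products}
We finish as in \cite{HW}. Decompose \(A\) into cyclic factors \(C_{d_i}\) of odd orders \(d_i\ge3\). Let \(X\) be a smooth surface cut out in \(\prod X_{d_i}\) by general very ample divisors; with one factor, \(X=X_{d_1}\). The Lefschetz theorem gives \(K=\prod K_{d_i}\), and (1) follows. This group contains \(A\). A finite subgroup lies in the product of its images in the factors, and that product embeds in \(A\). This proves (2). Hyperbolicity passes to products and submanifolds, and adjunction gives the rest of (3). The universal cover \(\widetilde X\) is a closed submanifold of the Stein manifold \(\prod\widetilde X_{d_i}\), which proves (4). If (5) failed, a finite cover of \(C^\nu\) would map nonconstantly to \(\widetilde X\). But a Stein manifold contains no compact curve. Theorem~\ref{thm:main} is proved.\qed

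\section{Further consequences}
The deduction of Corollary~\ref{cor:applications} in \cite{HW} applies to our surfaces. Finitely generated linear groups are residually finite by Mal'cev's theorem, so every linear image of \(K\) is trivial. For the cohomology we may replace \(K\) by its retract \(K_d\). Since \(B\) is contractible, its homotopy quotient by \(K_d\) is a classifying space for \(K_d\). The map \(\beta\) shows that \(\pi\colon X_d\to Y\) factors through this space up to homotopy. As \(\pi^*[\omega]\ne0\), the finitely generated group \(H_2(K_d,\ZZ)\) has positive rank. By universal coefficients, \(H^2(K_d,\mathbb F_p)\ne0\) for every prime \(p\).

\end{document}
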